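\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\psp}{\vspace{0.3cm}}
\begin{document}

\begin{center}{\Large\bf Differential Equations for Singular Vectors\\ of Kac-Moody Algebras}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}

{\small The singular vectors of a Verma module are the polynomial solutions of a system of linear partial differential equations. Xu solved this system for $sl(n)$ in a space of power series with complex exponents, and Xiao solved it for all semisimple Lie algebras: there is one solution for each weight in a Weyl group orbit. We find the weights and the multiplicities of the solutions for every indecomposable Kac-Moody algebra, symmetrizable or not, and every highest weight. Outside finite type the weights fill a quadric, a finite union of lines, or a whole affine space. The multiplicity is one in finite type and at noncritical affine levels, and is infinite otherwise. In the symmetrizable case we also parametrize all the solutions by their initial values on a slice.}

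\section{Introduction}

A {\it singular vector} of a Verma module $M_\lambda$ is a nonzero weight vector killed by the positive Chevalley generators $e_i$. Such vectors are the same thing as nonzero homomorphisms from other Verma modules into $M_\lambda$. A PBW basis turns $M_\lambda$ into a polynomial ring and the $e_i$ into differential operators, so singular vectors are the polynomial solutions of a linear system. In this paper we solve that system in formal power series for an arbitrary indecomposable Kac-Moody algebra.

For semisimple Lie algebras, the weights of singular vectors were found by Verma [V] and by Bernstein, Gel'fand and Gel'fand [BGG]. Kac and Kazhdan [KK] extended the theory to symmetrizable Kac-Moody algebras. Malikov, Feigin and Fuchs [MFF] wrote singular vectors as products of complex powers of the negative generators $f_i$, one product for each word in the Weyl group $W$; see also [FM]. Kent [Ke] obtained an analogue for the Virasoro algebra by allowing infinite series that involve complex powers of $L_{-1}$.

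Xu [X1] introduced the differential system for $sl(n)$, together with a space of series in which the variables attached to simple roots have complex exponents. His main theorem [X1, Theorem 3.2] says that the solutions in this space are spanned by $n!$ products of complex powers, and in [X2] he identified these products with an orbit of $S_n$. Xiao [Xi] proved the same for every semisimple Lie algebra: the weights of the solutions form the orbit $W\cdot\lambda$, and each has multiplicity one. This is the most general earlier result known to us.

We show that these products span the solutions only in finite type, and we find what replaces them. Let $V$ be the complex span of the simple roots, so that every series has its weights in $\lambda+V$. For an affine algebra at a noncritical level, there is exactly one solution, up to a scalar, for each $\mu\in\lambda+V$ on the quadric $|\mu+\rho|^2=|\lambda+\rho|^2$. At the critical level, the weights form the set $W\cdot\lambda+\C\delta$. For a symmetrizable algebra of indefinite type, they form the whole quadric. In the last two cases, the solutions of a given weight correspond bijectively to arbitrary power series on a slice through the principal nilpotent element. For a nonsymmetrizable algebra, every $\mu\in\lambda+V$ occurs, with infinite multiplicity. The full statement is Theorem 4.5. In the nonsymmetrizable case we do not obtain a parametrization by initial values, and we do not decide which solutions are polynomials.

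The basic new fact is that the weights of the solutions with leading coefficient 1 form a Zariski closed set. Thus the solutions of [MFF] force solutions to exist on the whole closure of $W\cdot\lambda$. Several other ideas come from earlier work. Continuation in the exponents is used in [MFF], [Ke], [X1] and [Xi]. Kent [Ke] reduced uniqueness to solutions of level zero, and Xiao [Xi] proved uniqueness in finite type from leading terms. Our slice is modelled on Kostant's [Ko], and Lemma 3.1 is close to the unitarity argument of Nicolai and Olive [NO]. Besides standard material, we rely on the Feigin-Frenkel center [FF] in the affine case and on a theorem of Zhao and Jin [ZJ] in the nonsymmetrizable case.

The ground field is $\C$, and $\N=\{0,1,2,\dots\}$. We follow [K] for Kac-Moody algebras.

Section 2 sets up the system and proves the closedness theorem. Section 3 solves the system for symmetrizable algebras. Section 4 treats the remaining algebras and states the main theorem. Section 5 contains examples.

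\section{Equations and Monic Solutions}

In this section we write down the system, extend it to a space of series, and study the solutions with leading coefficient 1.

Let $A=(a_{ij})$ be an indecomposable generalized Cartan matrix of order $r$, and let $\g=\n_-\oplus\h\oplus\n_+$ be its Kac-Moody algebra. Denote the Chevalley generators by $e_i,f_i$, the simple roots by $\alpha_i$ and the simple coroots by $h_i$, so that $\alpha_j(h_i)=a_{ij}$. Put $V=\sum_i\C\alpha_i$. For $\nu=\sum_i\nu_i\alpha_i$ put $\hgt\nu=\sum_i\nu_i$. For $k\neq0$, let $\g_k$ be the sum of the root spaces of height $k$. Fix $\rho\in\h^*$ with $\rho(h_i)=1$. The Weyl group $W$, with simple reflections $s_i$, acts on each coset $\lambda+V$ by $w\cdot\mu=w(\mu+\rho)-\rho$.

Choose a totally ordered basis $\{f_b\mid b\in B\}$ of $\n_-$ which contains $f_1,\dots,f_r$ and in which $f_b$ has weight $-\beta_b$. We identify both $U(\n_-)$ and $M_\lambda=U(\n_-)v_\lambda$ with $\C[x_b\mid b\in B]$ by
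$$\prod_b f_b^{m_b}\longmapsto\prod_b x_b^{m_b}.\eqno(2.1)$$
Write $\pi_\lambda$ for the resulting action of $\g$ on polynomials, $*$ for the product of $U(\n_-)$, and $\partial_b=\partial/\partial x_b$.

Take commuting variables $t_b$ of weight $\beta_b$. The ordered product $E(t)=\prod_b\exp(t_bf_b)$ corresponds to $\exp(\sum_bt_bx_b)$. The series $E^{-1}\partial E/\partial t_b$ equals $f_b$ plus terms in root spaces of greater height. Hence, for $a\in\g$ of weight $\gamma$, the $\n_-$-component of $E^{-1}aE$ is uniquely of the form $\sum_bp_b(t)E^{-1}\partial E/\partial t_b$. Let $q_\lambda(t)$ be the value of $\lambda$ on the $\h$-component. Then $p_b$ and $q_\lambda$ are polynomials of weights $\beta_b+\gamma$ and $\gamma$, and
$$aE(t)v_\lambda=\Big(\sum_bp_b(t)\frac{\partial}{\partial t_b}+q_\lambda(t)\Big)E(t)v_\lambda.$$
Therefore
$$\pi_\lambda(a)=\sum_bx_b\,p_b(\partial)+q_\lambda(\partial).\eqno(2.2)$$
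Put $d_i^\lambda=\pi_\lambda(e_i)$. The {\it system for singular vectors} is
$$d_i^\lambda(z)=0\qquad\mbox{for }i=1,\dots,r.\eqno(2.3)$$
For $sl(n)$ it is the system (2.27) of [X1].

In the same way, $E(t')E(t'')=E(t'+t''+\varphi(t',t''))$, where $\varphi_b$ is a polynomial of weight $\beta_b$ whose monomials all involve both $t'$ and $t''$. In particular $\varphi_1=\dots=\varphi_r=0$. Put $B'=B\setminus\{1,\dots,r\}$. Then
$$u*v=\exp\Big(\sum_{b\in B'}x_b\,\varphi_b(\partial',\partial'')\Big)u(x')v(x'')\Big|_{x'=x''=x}.\eqno(2.4)$$

For $\nu\in V$ put $x^\nu=\prod_{i=1}^rx_i^{\nu_i}$. For a finitely supported $m\in\N^{B'}$ put $y^m=\prod_{b\in B'}x_b^{m_b}$ and $|m|=\sum_bm_b\beta_b$. Define
$$\F_\nu=\Big\{\sum_mc_m\,x^{\nu-|m|}y^m\ \Big|\ c_m\in\C\Big\},\qquad\F=\bigoplus_{\nu\in V}\F_\nu,\eqno(2.5)$$
where the sum over $m$ may be infinite. For semisimple $\g$, the spaces $\F_\nu$ are the weight spaces of the space of truncated series of [X1] and [Xi]. We call $z\in\F_\nu$ {\it monic} if $c_0=1$.

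Formulas (2.2) and (2.4) make sense on $\F$, because only finitely many of their terms contribute to a given $y^m$. Each coefficient of the output is a polynomial in $\lambda$, in the weights $\nu$, and in finitely many coefficients of the input. Since $\N^r$ is Zariski dense in $\C^r$, a multilinear identity among these operations holds on $\F$ as soon as it holds for polynomials. The same is true for identities with infinite sums, provided a fixed finite set of summands accounts for each coefficient. We call this argument {\it continuation}. It shows that $\pi_\lambda$ is a representation of $\g$ in which $\F_\nu$ has weight $\lambda-\nu$, that $*$ is associative, and that $\pi_\lambda(f_b)z=x_b*z$.

The {\it depth} of the monomial $x^{\nu-|m|}y^m$ is
$$\sum_bm_b(\hgt\beta_b-1)=\hgt\nu-(\mbox{total degree}).\eqno(2.6)$$
Each $\F_\nu$ has finitely many monomials of each depth. Let $\F^n$ consist of the series with no terms of depth less than $n$. Let $\Pc=\C[x_b\mid b\in B']$, graded by depth. For $z\in\F$, let $[z]_n\in\Pc$ be the part of depth $n$ with $x_1,\dots,x_r$ set equal to 1. Thus $\F^n=\F$ and $[z]_n=0$ for $n<0$. An element of $\F_\nu$ is determined by the polynomials $[z]_n$, and the first nonzero one is its {\it leading form}.

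For $a\in\n_+$, let $D_a$ be the derivation that sends $x_b$ to the $\n_-$-component of $[a,f_b]$. It kills $x_1,\dots,x_r$, so it induces a derivation of $\Pc$ when these are set equal to 1.
\psp

{\bf Lemma 2.1}. {\it Let $z\in\F^n$, $u\in\F^l$ and $a\in\g_k$ with $k\geq1$. Then
$$u*z\in\F^{n+l},\qquad[u*z]_{n+l}=[u]_l[z]_n,\eqno(2.7)$$
$$\pi_\lambda(a)z\in\F^{n-k},\qquad[\pi_\lambda(a)z]_{n-k}=D_a[z]_n.\eqno(2.8)$$
If $k\geq2$, then for any two weights $\lambda,\lambda'$,}
$$[\pi_\lambda(a)z-\pi_{\lambda'}(a)z]_{n+1-k}=\sum_{\hgt\beta_b=k}(\lambda-\lambda')([a,f_b])\,\partial_b[z]_n.\eqno(2.9)$$

{\it Proof}. Each term $x_b\varphi_b$ in (2.4) preserves the weight and lowers the degree, which gives (2.7) by (2.6). For $a\in\n_+$, the polynomials $p_b,q_\lambda$ have no constant terms, and $E^{-1}aE=a+\sum_bt_b[a,f_b]+\cdots$. So the part of (2.2) that preserves the degree is $D_a$, and the other terms lower it. Only $q_\lambda$ depends on $\lambda$, and its linear part is $\sum_{\hgt\beta_b=k}\lambda([a,f_b])t_b$. Now (2.8) and (2.9) follow from (2.6). $\Box$
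\psp

{\bf Lemma 2.2}. {\it For $u\in\F$ and $v\in\F_{\lambda-\mu}$,}
$$d_i^\lambda(u*v)=u*d_i^\lambda(v)+d_i^\mu(u)*v.\eqno(2.10)$$

{\it Proof}. For $u\in U(\n_-)$ we have $e_iu=ue_i+u'+u''h_i$ with $u',u''\in U(\n_-)$, and $d_i^\mu(u)=u'+\mu(h_i)u''$. This proves (2.10) for polynomials. The general case follows by continuation. $\Box$
\psp

For $\mu\in\lambda+V$, let $\Sc(\lambda,\mu)\subset\F_{\lambda-\mu}$ be the space of solutions of (2.3) of weight $\mu$. The solution space in $\F$ is the direct sum of these spaces. Write $\lambda\sim\mu$ if $\Sc(\lambda,\mu)$ contains a monic element.

By (2.10), $\Sc(\mu,\mu')*\Sc(\lambda,\mu)\subset\Sc(\lambda,\mu')$. By (2.7) and the geometric series, a monic $z$ has a monic inverse $z^{-1}$ for $*$. If $z\in\Sc(\lambda,\mu)$, then (2.10) applied to $z^{-1}*z=1$ gives $z^{-1}\in\Sc(\mu,\lambda)$. Continuation also gives
$$d_i^\lambda(x_j^c)=\delta_{ij}\,c\,(\lambda(h_i)+1-c)\,x_j^{c-1},$$
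so that
$$x_j^{(\lambda+\rho)(h_j)}\in\Sc(\lambda,s_j\cdot\lambda).\eqno(2.11)$$
The $*$-products of the solutions (2.11) are the products of [MFF]. We have proved:
\psp

{\bf Proposition 2.3}. {\it The relation $\sim$ is an equivalence relation, and $\lambda\sim w\cdot\lambda$ for $w\in W$. The space $\Sc(\lambda,\lambda)$ is an algebra. If $z\in\Sc(\lambda,\mu)$ is monic, then}
$$\Sc(\lambda,\mu)=z*\Sc(\lambda,\lambda)=\Sc(\mu,\mu)*z.\eqno(2.12)$$

We next compare exact and approximate solutions. Let $L_n(\lambda,\mu)$ be the set of classes modulo $\F^{n+1}$ of monic $z\in\F_{\lambda-\mu}$ with $d_i^\lambda(z)\in\F^n$ for all $i$. It is empty or a finite-dimensional affine space. Hence the images of $L_N(\lambda,\mu)$ in $L_n(\lambda,\mu)$ stabilize as $N\to\infty$, and these stable images map onto one another. Consequently:
$$\mbox{the stable image in $L_n(\lambda,\mu)$ consists of the classes of monic solutions.}\eqno(2.13)$$

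{\bf Theorem 2.4}. {\it Every equivalence class of $\sim$ is Zariski closed.}

{\it Proof}. Fix $\mu$ and let $\lambda$ vary in $\mu+V$. By (2.13), it suffices to show that the condition $L_n(\lambda,\mu)\neq\emptyset$ is closed for each $n$.

The monic elements of $\F_0$, taken modulo $\F^{n+1}$, form a unipotent algebraic group $G$. Let $Y$ be the finite-dimensional space $\bigoplus_i\F_{-\alpha_i}/(\F_{-\alpha_i}\cap\F^n)$. For $g\in G$ and $C=(C_i)\in Y$, put
$$(g\circ C)_i=g*C_i*g^{-1}+d_i^\mu(g)*g^{-1}.$$
This is well defined by Lemma 2.1. It is an algebraic action of $G$, because $d_i^\mu$ obeys the ordinary Leibniz rule on $\F_0$ by (2.10).

Put $u=x^{\lambda-\mu}$ and $C_i(\lambda)=d_i^\lambda(u)*u^{-1}$. The map $\lambda\mapsto C(\lambda)\in Y$ is polynomial. Every monic element of $\F_{\lambda-\mu}$ is $g*u$ with $g\in\F_0$ monic, and (2.10) gives
$$d_i^\lambda(g*u)=(g\circ C(\lambda))_i*g*u.$$
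Thus $L_n(\lambda,\mu)\neq\emptyset$ if and only if $C(\lambda)$ lies in the orbit of $0$. By the Kostant-Rosenlicht theorem [R1], the orbits of a unipotent group on an affine variety are closed. $\Box$

\section{Complete Solutions in the Symmetrizable Case}

In this section $A$ is symmetrizable. We reduce (2.3) to an initial value problem and solve it for each of the three types of $A$.

Let $(\cdot|\cdot)$ be a standard invariant form, normalized as in [K, \S6.2] in the affine case, and write $|\xi|^2=(\xi|\xi)$. Let $\{e^b\}$ be the basis of $\n_+$ dual to $\{f_b\}$. The Casimir operator [K, \S\S2.5, 2.6] gives
$$2\sum_bx_b*\pi_\lambda(e^b)z=(|\lambda+\rho|^2-|\mu+\rho|^2)\,z\qquad\mbox{for }z\in\F_{\lambda-\mu}.\eqno(3.1)$$
Continuation applies here since the $b$th summand lies in $\F^{\hgt\beta_b-1}$. So the weight of any nonzero solution lies on the quadric
$$Q_\lambda=\{\mu\in\lambda+V\mid|\mu+\rho|^2=|\lambda+\rho|^2\}.\eqno(3.2)$$

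Put $\hat\n=\prod_{k\geq1}\g_k$, $e=e^1+\dots+e^r$ and $X=e+\prod_{k\geq2}\g_k$. Setting $x_b(p)=(f_b|p)$ identifies $\Pc$ with the polynomial functions on $X$. Since $([a,f_b]|p)=(f_b|[p,a])$, the derivation $D_a$ is the vector field $p\mapsto[p,a]$. Let $\s=\bigoplus_{k\geq1}\s_k$ be the centralizer of $e$ in $\n_+$.
\psp

{\bf Lemma 3.1}. {\it In finite type, $\g_k=[e,\g_{k-1}]$ for $k\geq2$. In affine type, $\g_k=\s_k\oplus[e,\g_{k-1}]$ for $k\geq2$. In indefinite type, $\s=\C e$.}

{\it Proof}. By [K, Theorem 4.3] there are $c_i>0$ such that, for $H=\sum_ic_i^2h_i$, the numbers $\alpha_j(H)$ are all positive, all zero or all negative, according as $A$ is of finite, affine or indefinite type. After an automorphism that rescales the root spaces, we may assume $e=\sum_ic_ie_i$. Put $f=\sum_ic_if_i$, so that $[e,f]=H$.

The contravariant Hermitian form $\langle\cdot,\cdot\rangle$ is positive definite on $\n_+$ [K, Theorem 11.7], and $\ad f$ is adjoint to $\ad e$. Hence
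$$\|[f,a]\|^2-\|[e,a]\|^2=\langle[H,a],a\rangle\qquad\mbox{for }a\in\g_k,\ k\geq2.$$
The orthogonal complement of $[e,\g_{k-1}]$ in $\g_k$ is the kernel of $\ad f$. By the last formula it is zero in finite type and equals $\s_k$ in affine type. In indefinite type the formula gives $\s_k=0$ for $k\geq2$. Finally, $[e,\sum_ib_ie_i]=\sum_{i<j}(c_ib_j-c_jb_i)[e_i,e_j]$, so $\s_1=\C e$ because the Dynkin diagram is connected. $\Box$
\psp

In affine type we use the realization $\g=L\oplus\C K\oplus\C d$. Here $L\subset\dot\g[t,t^{-1}]$ is the loop algebra of a simple Lie algebra $\dot\g$, twisted by a diagram automorphism $\sigma$ which may be trivial, and $t$ has the weight $\delta$ of the minimal imaginary root. Evaluation at $t=1$ is injective on each $\g_k$. The cyclic element $e(1)$ is regular semisimple in $\dot\g$ [K, \S14.3]. In particular, $\s$ is abelian.

For $k\geq2$ choose a complement $\Sigma_k$ of $[e,\g_{k-1}]$ in $\g_k$, taking $\Sigma_k=\s_k$ in affine type. Our slice is
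$$\Sigma=e+\prod_{k\geq2}\Sigma_k\subset X.\eqno(3.3)$$
It is a point in finite type. It is not a point in affine type, since $t^le\in\s$ when $l$ is the order of $\sigma$. Nor is it a point in indefinite type. Indeed, all lattice points of the nonempty open cone $\{\nu_i>0,\ \nu(h_i)<0\}$ are then roots [K, Theorem 5.4], so $\dim\g_k$ is unbounded.

Let $\C[[\Sigma]]$ be the completion of the polynomial ring $\C[\Sigma]$ with respect to depth. The {\it initial value} of a series $z$ is
$$\res z=\sum_{n\geq0}[z]_n|_\Sigma\in\C[[\Sigma]].\eqno(3.4)$$

For $p\in\Sigma$, let $\z(p)$ be the centralizer of $p$ in $\hat\n$. The lowest term of any element of $\z(p)$ lies in $\s$. It follows that $\z(p)=\prod_k\s_k$ in finite and affine type, and $\z(p)=\C p$ in indefinite type. In all cases, every homogeneous element of $\s$ is the lowest term of an element of $\z(p)$.
\psp

{\bf Lemma 3.2}. {\it Let $c:\hat\n\to\Pc$ be a linear map that vanishes on $\prod_{k>n}\g_k$ for some $n$. Suppose that
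$$c([a,a'])=D_ac(a')-D_{a'}c(a)\qquad\mbox{for }a,a'\in\n_+,\eqno(3.5)$$
$$c(a)(p)=0\qquad\mbox{for }p\in\Sigma,\ a\in\z(p).\eqno(3.6)$$
Then for each $\phi\in\C[\Sigma]$ there is a unique $P\in\Pc$ with $P|_\Sigma=\phi$ and $D_aP=c(a)$ for all $a\in\n_+$. In particular, restriction to $\Sigma$ is an isomorphism from the algebra $\Pc^{\n_+}$ of invariants onto $\C[\Sigma]$.}

{\it Proof}. Choose complements $\m_k$ of $\s_k$ in $\g_k$ and put $\m=\prod_k\m_k$. The map
$$\m\times\Sigma\to X,\qquad(a,p)\mapsto\exp(\ad a)p\eqno(3.7)$$
has $\g_k$-component $[a_{k-1},e]+p_k$ plus a polynomial in the $a_{l-1},p_l$ with $l<k$. So it is bijective with polynomial inverse. An invariant is constant along orbits, and this proves uniqueness.

Adjoin a variable $u$. By (3.5), the derivations $D_a+c(a)\partial/\partial u$ of $\Pc[u]$ form a representation of $\hat\n$. If $u$ is given a large depth, then $\g_k$ lowers depth by at least $k$. Hence the representation integrates to an action of the pro-unipotent group $N=\exp\hat\n$ on $X\times\C$. By (3.6), $\exp\z(p)$ fixes $(p,\phi(p))$ for $p\in\Sigma$. Moreover $N=\exp(\m)\exp(\z(p))$, by induction on height. So the set
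$$\{\exp(a)(p,\phi(p))\mid a\in\m,\ p\in\Sigma\}$$
is stable under $N$. By (3.7) it is the graph of a polynomial $P$, and its stability means that $D_aP=c(a)$. $\Box$
\psp

By (2.8), the leading form of a nonzero solution is an invariant. So Lemma 3.2 gives:
$$\res\mbox{ is injective on }\Sc(\lambda,\mu).\eqno(3.8)$$

Suppose that $A$ is of finite type. Then (3.8) says that $\dim\Sc(\lambda,\mu)\leq1$. By continuation, the center of $U(\g)$ acts on $\F$ through the central character of $M_\lambda$. So $\Sc(\lambda,\mu)\neq0$ forces $\mu\in W\cdot\lambda$ by Harish-Chandra's theorem. With Proposition 2.3, this recovers the theorem of Xu and Xiao. We turn to the other two types.
\psp

{\bf Theorem 3.3}. {\it Let $A$ be symmetrizable of indefinite type and let $\mu\in Q_\lambda$. Then $\res:\Sc(\lambda,\mu)\to\C[[\Sigma]]$ is bijective.}

{\it Proof}. Let $\phi=\sum_n\phi_n$, with $\phi_n$ of depth $n$. We construct a solution with initial value $\phi$ one depth at a time. Suppose that $z\in\F_{\lambda-\mu}$ has only terms of depth at most $n$, that $\res z=\phi_0+\dots+\phi_n$, and that $d_i^\lambda(z)\in\F^n$ for all $i$. For $n=0$ we take $z=\phi_0x^{\lambda-\mu}$.

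An element $a\in\g_k$ is a combination of products of $k$ generators $e_i$. So $\pi_\lambda(a)z\in\F^{n+1-k}$ by (2.8). Put
$$c(a)=-[\pi_\lambda(a)z]_{n+1-k}\qquad\mbox{for }a\in\g_k.$$
This vanishes for $k>n+1$, and it satisfies (3.5) by (2.8). The right side of (3.1) is zero. By (2.7), the part of depth $n$ of the left side gives $\sum_bx_bc(e^b)=0$ on $X$. Since $p=\sum_bx_b(p)e^b$, this says that $c(p)(p)=0$. As $\z(p)=\C p$, condition (3.6) holds.

Lemma 3.2 provides $P$ with $D_aP=c(a)$ and $P|_\Sigma=\phi_{n+1}$. By uniqueness, $P$ is homogeneous of depth $n+1$. Let $z'\in\F_{\lambda-\mu}$ be the homogeneous element with $[z']_{n+1}=P$. Then $d_i^\lambda(z+z')\in\F^{n+1}$ by (2.8), so the induction continues. The limit is the required solution, and it is unique by (3.8). $\Box$
\psp

For the rest of this section $A$ is affine. The weight $\lambda$ is {\it critical} if $(\lambda+\rho)(K)=0$, a condition that depends only on $\lambda+V$.

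Let $P_j$ be homogeneous free generators, of degrees $k_j$, of the invariant polynomials on $\dot\g$, chosen to be eigenvectors of $\sigma$. Define $P_{j,n}$ by
$$P_j(p(t))=\sum_nP_{j,n}(p)\,t^n.$$
On $X$, the function $P_{j,n}$ is homogeneous of depth $n\hgt\delta-k_j$, and it vanishes for $n\leq0$. Let $\dot\h^\sigma$ be the Cartan subalgebra of $\dot\g^\sigma$ and let $\dot W\subset W$ be its Weyl group. The restrictions to $\dot\h^\sigma$ of the $\sigma$-invariant $P_j$ generate the $\dot W$-invariant polynomials [Sp, \S6].

The Feigin-Frenkel theorem ([FF]; see also [F]) provides central vectors with symbols $P_j$ in the vacuum vertex algebra of $\dot\g$ at the critical level. By averaging, we take them to be eigenvectors of $\sigma$. A critical Verma module of $\g$ is a $\sigma$-twisted module of this vertex algebra ([L]; see also [Sz]). The modes $Z_{j,n}$ of the corresponding fields have the following properties.

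(a) $Z_{j,n}$ has weight $-n\delta$ and commutes with all $e_i,f_i$ on every critical Verma module.

(b) $Z_{j,n}$ is a sum of monomials $u_-u_0u_+\in U(\n_-)U(\dot\h^\sigma)U(\n_+)$ of degree at most $k_j$, finitely many for each weight of $u_+$. Its part of degree $k_j$ is $P_{j,n}$.
\psp

{\bf Theorem 3.4}. {\it Let $A$ be affine and $\lambda$ critical. Then $\Sc(\lambda,\mu)\neq0$ if and only if $\mu\in W\cdot\lambda+\C\delta$. For such $\mu$, the map $\res:\Sc(\lambda,\mu)\to\C[[\Sigma]]$ is bijective.}

{\it Proof}. Let $P_j$ be $\sigma$-invariant. The operator $Z_{j,0}$ acts on $M_\lambda$ by a scalar $\chi_j(\lambda)$. By (b), $\chi_j$ is a polynomial in $\lambda|_{\dot\h^\sigma}$ whose top part is the restriction of $P_j$. A monomial of $Z_{j,0}$ in which $u_-$ has height $l$ maps $\F$ into $\F^{l-k_j}$. So continuation applies, and $Z_{j,0}$ acts on $\F$ by $\chi_j(\lambda)$. On a solution of weight $\mu$ it acts by $\chi_j(\mu)$.

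Hence $\Sc(\lambda,\mu)\neq0$ implies $\chi_j(\mu)=\chi_j(\lambda)$. In particular, the $\chi_j$ are invariant under the dot action of $W$, by Proposition 2.3. Their top parts show that they generate the invariants of the dot action of $\dot W$ on $(\dot\h^\sigma)^*$, so they separate its orbits. Thus $\mu-w\cdot\lambda\in V$ vanishes on $\dot\h^\sigma$ for some $w\in\dot W$, which means that it lies in $\C\delta$.

Conversely, (a) and (b) show that $Z_{j,n}v_\lambda\in\Sc(\lambda,\lambda-n\delta)$, and that its leading form is $P_{j,n}|_X$ whenever this function is nonzero. Since $e(1)$ is not nilpotent, $P_{j,n}(e)\neq0$ for some $j$ and some $n\geq1$. So $\lambda\sim\lambda-n\delta$ for every critical $\lambda$. The class of $\lambda$ then contains $\lambda-\N n\delta$. By Theorem 2.4 and Proposition 2.3, it contains $W\cdot\lambda+\C\delta$.

The leading forms of the elements of $\Sc(\lambda,\lambda)$ span a graded subalgebra of $\Pc^{\n_+}\cong\C[\Sigma]$. By (2.7) and (2.12), the space $\Sc(\lambda,\mu)$ has the same leading forms for every $\mu\sim\lambda$. So this subalgebra contains all the $P_{j,n}|_\Sigma$. We claim that they generate $\C[\Sigma]$.

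As they are homogeneous, it suffices to show that their differentials at $e$ have no nonzero common null vector $a\in\s_k$. For such a vector, $(dP_j)_{e(1)}(a(1))=0$ for all $j$. Now $a(1)$ lies in the Cartan subalgebra that centralizes $e(1)$. At a regular point, the differentials of the $P_j$ form a basis of the dual of this subalgebra. So $a(1)=0$ and $a=0$, which proves the claim.

Thus every homogeneous element of $\C[\Sigma]$ is the restriction of the leading form of a solution of weight $\mu$. Successive approximation shows that $\res$ is surjective, and it is injective by (3.8). $\Box$
\psp

{\bf Theorem 3.5}. {\it Let $A$ be affine, $\lambda$ noncritical and $\mu\in Q_\lambda$. Then $\Sc(\lambda,\mu)$ is spanned by one monic series.}

{\it Proof}. Write $V=\dot V\oplus\C\delta$, where $\dot V$ is spanned by the roots of the underlying finite root system. By [K, \S6.5], $W$ contains the translations
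$$\xi\mapsto\xi+\xi(K)\alpha-\Big((\xi|\alpha)+\frac12|\alpha|^2\xi(K)\Big)\delta\eqno(3.9)$$
for $\alpha$ in a lattice spanning $\dot V$. Take $\xi=\lambda+\rho$. Since $\xi(K)\neq0$, the right side runs through all of $Q_\lambda+\rho$ as $\alpha$ runs through $\dot V$. So $W\cdot\lambda$ is Zariski dense in $Q_\lambda$, and $\lambda\sim\mu$ by Theorem 2.4. By (2.12), it remains to prove that $\Sc(\lambda,\lambda)=\C$.

Otherwise some $z\in\Sc(\lambda,\lambda)$ has a leading form $P$ of depth $n\geq1$. Choose $\theta\in\h$ with $\alpha_i(\theta)=1$ for all $i$. Then $(\theta|K)=\hgt\delta\neq0$, so $\lambda'=\lambda-c(\theta|\cdot)$ is critical for some $c\neq0$. By the proof of Theorem 3.4, some $z'\in\Sc(\lambda',\lambda')$ also has leading form $P$. For $a\in\s_k$ with $k\geq2$ we have
$$\pi_\lambda(a)(z-z')+(\pi_\lambda(a)-\pi_{\lambda'}(a))z'=0.$$
Take the part of depth $n+1-k$. By (2.8), (2.9) and the equality $(\theta|[a,f_b])=k(a|f_b)$, we get
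$$D_a[z-z']_{n+1}+ck\sum_b(a|f_b)\,\partial_bP=0.$$
The first term vanishes on $\Sigma$, because $[p,a]=0$ there. The sum in the second term is the derivative of $P$ in the direction $a$. So $P|_\Sigma$ is constant, and it is zero because its depth is positive. Then $P=0$ by Lemma 3.2, a contradiction. $\Box$

\section{Complete Solutions in the General Case}

In this section we treat the nonsymmetrizable matrices, which are all of indefinite type, and then collect our results. Until Theorem 4.5 we assume that $A$ is not symmetrizable.

Zhao and Jin [ZJ] proved the following for every indecomposable matrix of indefinite type: {\it the $W$-invariant polynomials on $V$ are the polynomials in $|\nu|^2$ if the matrix is symmetrizable, and are the constants otherwise.} They work on the span of the coroots, so we apply their theorem to the transposed matrix.
\psp

{\bf Lemma 4.1}. {\it Let $R$ be a rational function on $\lambda+V$ and let $n\in\N$. If $R(s_i\cdot\mu)-R(\mu)$ is a polynomial of degree at most $n$ for every $i$, then so is $R$.}

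{\it Proof}. Each $s_i$ preserves the reduced denominator $q$ of $R$ up to sign. So the top part of $q^2$ is an invariant on $V$, and $q$ is constant. If $\deg R>n$, then the top part of $R$ is a nonconstant invariant on $V$, which is impossible. $\Box$
\psp

{\bf Proposition 4.2}. {\it We have $\lambda\sim\mu$ for all $\mu\in\lambda+V$.}

{\it Proof}. Let $\overline W$ be the Zariski closure of $W$ in the affine group of $\lambda+V$. By Lemma 4.1, its rational invariants are constant. By Rosenlicht's theorem [R2], rational invariants separate orbits in general position. So $\overline W$ has a dense orbit, and therefore $W$ has a Zariski dense orbit. This orbit lies in one class of $\sim$, and that class is all of $\lambda+V$ by Theorem 2.4. $\Box$
\psp

To find the multiplicities, we first consider the minimal matrices.
\psp

{\bf Lemma 4.3}. {\it Suppose that every proper indecomposable principal submatrix of $A$ is of finite type. Then $\Sc(\lambda,\lambda)\neq\C$.}

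{\it Proof}. Since $A$ is not symmetrizable, its diagram has a cycle along which the products of the $a_{ij}$ in the two directions differ. A shortest such cycle has no chord, and by hypothesis it is the whole diagram. We number its $r\geq3$ vertices cyclically. At least one edge is multiple. Also $\det A\neq0$, since otherwise $A$ would be affine [K, Proposition 4.7]. Thus $V=\h^*$ and $V^*=\h$. Put $\omega_i(\nu)=\nu_i$ and $\ell=\omega_1-\omega_2$.

Assume that $\Sc(\lambda,\lambda)=\C$. By Proposition 4.2 and (2.12), each $\Sc(-\rho,\xi-\rho)$ then contains a unique monic element $z_\xi$. By (2.11),
$$z_{s_j\xi}=x_j^{\xi(h_j)}*z_\xi.\eqno(4.1)$$
We derive a contradiction in four steps.

{\it Step 1: each coefficient of $z_\xi$ agrees with a rational function of $\xi$ on a dense open set.} Fix $n$. By (2.13), the image of $L_N(-\rho,-\rho)$ in $L_n(-\rho,-\rho)$ is $\{1\}$ for some $N\geq n$. By (2.10), left multiplication by $z_\xi^{-1}$ maps $L_N(-\rho,\xi-\rho)$ into $L_N(-\rho,-\rho)$. So every element of $L_N(-\rho,\xi-\rho)$ agrees with $z_\xi$ modulo $\F^{n+1}$. This set is defined by a finite linear system whose coefficients are polynomials in $\xi$. The system is solvable for every $\xi$, hence over the field $\C(V)$. This proves the assertion.

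{\it Step 2: a scalar functional equation.} Consider the algebra spanned by the expressions $g(t)T^a$, where $g\in t^c\C[[t^{-1}]]$ and $a,c\in\C$, with $T^ag(t)=g(t+a)T^a$. We have $[T,tT^{-1}]=1$. So
$$\kappa(f_1)=T,\qquad\kappa(f_2)=tT^{-1},\qquad\kappa(f_j)=1\quad(j>2)$$
defines a homomorphism on $U(\n_-)$ that kills the root vectors of height at least 3.

It kills the monomial $x^{\nu-|m|}y^m$ unless $y^m$ is a power, say the $l$th, of the variable attached to $\alpha_1+\alpha_2$. In that case the image is $t^{\nu_2-l}g(t)T^{\ell(\nu)}$, where $g\in\C[[t^{-1}]]$ has coefficients polynomial in $\nu$. By continuation, $\kappa$ extends to an algebra homomorphism on $\F$. For $c\in\C$ we have $\kappa(x_1^c)=T^c$, $\kappa(x_j^c)=1$ for $j>2$, and
$$\kappa(x_2^c)=g_c(t)T^{-c},\qquad\frac{g_c(t)}{g_c(t-1)}=\frac{t}{t-c}.$$
Indeed, $g_c(t)=t(t-1)\cdots(t-c+1)$ for $c\in\N$.

Write $\kappa(z_\xi)=T^{-\ell(\xi)}\gamma_\xi(t)$ and put $F_\xi=\gamma_\xi(t)/\gamma_\xi(t-1)\in1+t^{-1}\C[[t^{-1}]]$. Then (4.1) gives
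$$F_{s_j\xi}=F_\xi\quad(j\neq2),\qquad F_{s_2\xi}=\frac{t+\ell(s_2\xi)}{t+\ell(\xi)}\,F_\xi.\eqno(4.2)$$
By Step 1 we may replace the coefficients of $F_\xi$ by rational functions of $\xi$, and (4.2) remains true. Apply Lemma 4.1 to the coefficients of $\log F_\xi$. It shows that the coefficient of $t^{-n}$ is a polynomial of degree at most $n$. The same then holds for $F_\xi$ and for
$$U_\xi=F_\xi/F_{-\xi}=1+\sum_{n\geq1}u_n(\xi)t^{-n}.$$

{\it Step 3: $U_\xi$ is a rational function of $t$ over $\C(V)$.} The Hankel determinant $\Delta_k=\det(u_{i+j+1})_{0\leq i,j\leq k}$ is a polynomial on $V$ of degree at most $(k+1)^2$. Suppose that $w\xi=-\xi$ for some $w$ of length at most $k$. By (4.2), $U_\xi$ is then a quotient of two monic polynomials in $t$ of degree $k$, so $\Delta_k(\xi)=0$.

Delete a vertex $i$ not lying on a chosen multiple edge. What remains is of type $B$, $C$, $F_4$ or $G_2$. Its finite Weyl group $W'$ has an element $w_0$ that acts as $-1$ on the hyperplane $V'=\ker\omega_i$. Hence $\Delta_k$ vanishes on $wV'$ whenever $ww_0w^{-1}$ has length at most $k$.

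The stabilizer of $\omega_i$ is $W'$ [K, Proposition 3.12]. An element that preserves $V'$ sends $\omega_i$ to $\pm\omega_i$, so the stabilizer of $V'$ is finite. The irreducible Coxeter group $W$ is neither finite nor affine, and so it has exponential growth [H]. Thus the number of distinct hyperplanes on which $\Delta_k$ vanishes grows exponentially with $k$. It eventually exceeds $(k+1)^2$, so $\Delta_k=0$ for all large $k$. Kronecker's criterion for the rationality of a power series now gives the assertion.

{\it Step 4: the zeros and poles of $U_\xi$.} For $\eta\in V^*$, let $o(\eta)$ be the order of $U_\xi$ at $t=-\eta(\xi)$. The function $o$ has finite support, and $o(-\eta)=-o(\eta)$ because $U_{-\xi}=U_\xi^{-1}$. The four forms $\pm\ell,\pm s_2\ell$ are distinct. By (4.2),
$$o(s_2\ell)=o(\ell)-1,\eqno(4.3)$$
while $o(s_j\eta)=o(\eta)$ unless $j=2$ and one of $\eta,s_2\eta$ is $\pm\ell$.

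Start with $\eta_0=\ell$ or $\eta_0=-\ell$. Given $\eta_n$, choose $i$ with $\eta_n(\alpha_i)>0$ and put
$$\eta_{n+1}=s_i\eta_n=\eta_n-\eta_n(\alpha_i)h_i.$$
Let $\xi_0=\alpha_1+\dots+\alpha_r$. Then $\xi_0(h_i)\leq0$ for all $i$, with strict inequality for some $i$. So $\eta_n(\xi_0)$ is nondecreasing from the value $0$, and a suitable $i$ always exists. The $\eta_n$ are distinct, because they increase strictly at any $\xi_1$ with all $\xi_1(h_i)<0$.

As long as $\eta_n(\xi_0)=0$, the two sequences are
$$\omega_1-\omega_2,\ \ \omega_r-\omega_1,\ \ \omega_{r-1}-\omega_r,\dots\qquad\mbox{and}\qquad\omega_2-\omega_1,\ \ \omega_3-\omega_2,\dots,$$
and they use the reflections in cyclic order. One of the first $r$ steps therefore makes $\eta_n(\xi_0)$ positive. Hence $\eta_n\neq\pm\ell$ for $n\geq1$. So $o$ is constant on the infinite set $\{\eta_n\mid n\geq1\}$, and $o(\eta_1)=0$. The first sequence gives $o(\ell)=o(s_1\ell)=0$. The second gives $o(s_2\ell)=-o(-s_2\ell)=0$. This contradicts (4.3). $\Box$
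\psp

{\bf Proposition 4.4}. {\it For every $\mu\in\lambda+V$, the space $\Sc(\lambda,\mu)$ is infinite-dimensional.}

{\it Proof}. By Proposition 4.2 and (2.12), it suffices to treat $\Sc(\lambda,\lambda)$ for one weight $\lambda$ in the coset. It is also enough to find one nonconstant element. Subtracting a constant then gives a nonzero element of positive depth, whose powers are linearly independent by (2.7).

Let $A_J$ be a minimal indecomposable principal submatrix that is not of finite type. The generators $e_j,f_j$ with $j\in J$, together with a subspace of $\h$, generate the Kac-Moody algebra of $A_J$. Consider series that involve only roots supported on $J$. The $d_j^\lambda$ with $j\in J$ act on them as they do for $A_J$, and the other $d_i^\lambda$ act as zero. So solutions for $A_J$ are solutions for $A$.

If $A_J$ is indefinite, apply Theorem 3.3 or Lemma 4.3. If $A_J$ is affine, some vertex $i\notin J$ is adjacent to $J$, and $\alpha_i$ is nonzero on the canonical central element of $A_J$. Add a multiple of $\alpha_i$ to $\lambda$ to make it critical for $A_J$, and apply Theorem 3.4. $\Box$
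\psp

Section 3 and Propositions 4.2 and 4.4 together give our main theorem.
\psp

{\bf Theorem 4.5}. {\it Let $A$ be any indecomposable generalized Cartan matrix and let $\lambda\in\h^*$. The weights $\mu$ of the nonzero solutions of (2.3) in $\F$, and their multiplicities, are as follows.}
\begin{center}
\begin{tabular}{l|c|c}
 & weights $\mu$ & $\dim\Sc(\lambda,\mu)$\\ \hline
finite type & $W\cdot\lambda$ & $1$\\
affine type, $\lambda$ noncritical & $Q_\lambda$ & $1$\\
affine type, $\lambda$ critical & $W\cdot\lambda+\C\delta$ & $\infty$\\
indefinite type, symmetrizable & $Q_\lambda$ & $\infty$\\
nonsymmetrizable & $\lambda+V$ & $\infty$
\end{tabular}
\end{center}
{\it Each of these weights has a monic solution. In the third and fourth cases, every series in $\C[[\Sigma]]$ is the initial value of exactly one solution of each such weight.}
\psp

{\bf Corollary 4.6}. {\it A weight $\mu\in\lambda+V$ has a nonzero solution if and only if $R(\mu)=R(\lambda)$ for every polynomial $R$ on $\lambda+V$ that is invariant under the dot action of $W$. The products of the solutions (2.11) span the solution space if and only if $A$ is of finite type.}

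{\it Proof}. Each set in the table is cut out by invariants, namely the central characters, $|\mu+\rho|^2$, the $\chi_j$, or the constants. We check that every invariant is constant on it. In the first two cases the set is the closure of $W\cdot\lambda$. In the third, (3.9) shows that a generic orbit $W\cdot\mu$ meets $\mu+\C\delta$ in infinitely many points, so invariants are constant in the direction $\delta$. In the last two cases, [ZJ] and induction on the degree show that the invariants are polynomials in $|\mu+\rho|^2$ or constants, respectively.

Outside finite type the set of weights is uncountable, whereas $W\cdot\lambda$ is countable. This gives the second assertion. $\Box$

\section{Examples}

We close with three illustrations of Theorem 4.5. Write $l_i=(\lambda+\rho)(h_i)$ and $\mu=\lambda-\nu$.
\psp

{\bf Example 5.1}. For $sl(n)$ the solution space has dimension $|S_n\cdot\lambda|$. This is the number $n!$ stated in [X1] exactly when $\lambda+\rho$ is regular. For $\lambda=-\rho$ the only solutions are the constants.
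\psp

{\bf Example 5.2}. Let $r=2$ and $a_{12}=a_{21}=-a$. Then $Q_\lambda$ is the conic
$$\nu_1^2-a\nu_1\nu_2+\nu_2^2=l_1\nu_1+l_2\nu_2.$$
For $a=1$, at most six of its points carry a solution. For $a=2$ and $l_1+l_2\neq0$, it is a parabola and each point carries one monic solution. For $a=2$ and $l_1+l_2=0$, it is the union of the lines $\nu_1-\nu_2=0$ and $\nu_1-\nu_2=l_1$. In this case, and for all $a\geq3$, each point of the conic carries an infinite-dimensional space of solutions.
\psp

{\bf Example 5.3}. The role of symmetrizability is already visible at depth one. Order the basis so that $f_1<\dots<f_r$. For adjacent vertices $i<j$, let $x_{ij}$ correspond to $[f_i,f_j]$. Write
$$z=x^\nu\Big(1+\sum_{i<j}c_{ij}\frac{x_{ij}}{x_ix_j}+\cdots\Big),\qquad c_{ji}=-c_{ij}.$$
The part of depth zero of (2.3) is
$$\sum_{j\neq i}a_{ij}c_{ij}=\nu_i\Big(l_i-\nu_i-\sum_{j>i}a_{ij}\nu_j\Big)\qquad\mbox{for }i=1,\dots,r.$$
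If $A$ is symmetrizable, multiplying by $|\alpha_i|^2$ and summing eliminates the $c_{ij}$ and gives the equation of $Q_\lambda$. If the diagram is a nonsymmetrizable triangle, the determinant of this system is $\pm(a_{12}a_{23}a_{31}-a_{21}a_{32}a_{13})\neq0$, so there is no condition on $\nu$. Theorem 4.5 says that no condition appears at any greater depth.

\vspace{0.6cm}

\noindent{\Large\bf References}

\begin{description}

\item[{[BGG]}] I. N. Bernstein, I. M. Gel'fand and S. I. Gel'fand, Structure of representations generated by vectors of highest weight, {\it Funktsional. Anal. i Prilozhen.} {\bf 5} (1971), no. 1, 1-9.

\item[{[F]}] E. Frenkel, {\it Langlands Correspondence for Loop Groups}, Cambridge University Press, 2007.

\item[{[FF]}] B. Feigin and E. Frenkel, Affine Kac-Moody algebras at the critical level and Gelfand-Dikii algebras, {\it Internat. J. Modern Phys. A} {\bf 7}, Suppl. 1A (1992), 197-215.

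\item[{[FM]}] B. Feigin and F. Malikov, Integral intertwining operators and complex powers of differential ($q$-difference) operators, arXiv:hep-th/9306137.

\item[{[H]}] P. de la Harpe, Groupes de Coxeter infinis non affines, {\it Exposition. Math.} {\bf 5} (1987), 91-96.

\item[{[K]}] V. G. Kac, {\it Infinite-Dimensional Lie Algebras}, 3rd edition, Cambridge University Press, 1990.

\item[{[Ke]}] A. Kent, Singular vectors of the Virasoro algebra, {\it Phys. Lett. B} {\bf 273} (1991), 56-62.

\item[{[KK]}] V. G. Kac and D. A. Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras, {\it Adv. in Math.} {\bf 34} (1979), 97-108.

\item[{[Ko]}] B. Kostant, Lie group representations on polynomial rings, {\it Amer. J. Math.} {\bf 85} (1963), 327-404.

\item[{[L]}] H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, {\it Contemp. Math.} {\bf 193} (1996), 203-236.

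\item[{[MFF]}] F. G. Malikov, B. L. Feigin and D. B. Fuchs, Singular vectors in Verma modules over Kac-Moody algebras, {\it Funktsional. Anal. i Prilozhen.} {\bf 20} (1986), no. 2, 25-37.

\item[{[NO]}] H. Nicolai and D. I. Olive, The principal $SO(1,2)$ subalgebra of a hyperbolic Kac Moody algebra, {\it Lett. Math. Phys.} {\bf 58} (2001), 141-152.

\item[{[R1]}] M. Rosenlicht, On quotient varieties and the affine embedding of certain homogeneous spaces, {\it Trans. Amer. Math. Soc.} {\bf 101} (1961), 211-223.

\item[{[R2]}] M. Rosenlicht, A remark on quotient spaces, {\it An. Acad. Brasil. Ci.} {\bf 35} (1963), 487-489.

\item[{[Sp]}] T. A. Springer, Regular elements of finite reflection groups, {\it Invent. Math.} {\bf 25} (1974), 159-198.

\item[{[Sz]}] M. Szczesny, Wakimoto modules for twisted affine Lie algebras, arXiv:math/0106061.

\item[{[V]}] D.-N. Verma, Structure of certain induced representations of complex semisimple Lie algebras, {\it Bull. Amer. Math. Soc.} {\bf 74} (1968), 160-166.

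\item[{[X1]}] X. Xu, Differential equations for singular vectors of $sl(n)$, arXiv:math/0305180.

\item[{[X2]}] X. Xu, Differential-operator representations of $S_n$ and singular vectors in Verma modules, arXiv:0903.4239.

\item[{[Xi]}] W. Xiao, Differential-operator representations of Weyl group and singular vectors in Verma modules, arXiv:1703.01098.

\item[{[ZJ]}] X. Zhao and C. Jin, Polynomial invariants of Weyl groups for Kac-Moody groups, {\it Pacific J. Math.} {\bf 269} (2014), no. 2, 491-509.

\end{description}

\end{document}
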